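\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{oproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\let\phi\varphi

\title[Analytic continuation of Robin eigenvalues]{On the analytic continuation of the eigenvalues of the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

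\begin{document}

\begin{abstract}
We consider the eigenvalues of the Robin Laplacian on a smooth bounded domain in $\R^d$, $d\ge2$, as multivalued functions of the complex boundary parameter $\alpha$. We prove that on a generic domain there is only one such function: the whole spectrum, for every $\alpha$, arises by analytic continuation of the principal eigenvalue. This function has infinitely many branch points, and its behaviour as $\alpha\to\infty$ depends on the path taken. In particular, the conjecture of B\"ogli, Kennedy and Lang on this behaviour fails along some paths. We then show that on every smooth domain the conjecture holds along almost every path, in the sense of Brownian motion. In the right half-plane, all eigenvalues converge to Dirichlet eigenvalues. In either quadrant of the left half-plane, infinitely many behave like $-\alpha^2+O(|\alpha|^{1+\eps})$ and all others converge to Dirichlet eigenvalues.
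\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{domain} is a bounded connected open set $\Omega\subset\R^d$, $d\geq 2$, with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. We are concerned with the Robin problem
\begin{equation}\label{eq:robin}
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad \partial_\nu u+\alpha u=0\quad\text{on }\Gamma,
\end{equation}
and write $A_\alpha$ for the associated operator on $L^2(\Omega)$. For real $\alpha$ its eigenvalues $\lambda_1(\alpha)<\lambda_2(\alpha)\le\dots$ are well understood at both ends of the axis. As $\alpha\to+\infty$ they converge to the Dirichlet eigenvalues $\mu_1<\mu_2\le\dots$, while for each fixed $n$
\begin{equation}\label{eq:real}
\lambda_n(\alpha)=-\alpha^2+O(|\alpha|)\qquad\text{as }\alpha\to-\infty;
\end{equation}
see \cite{PP} and the survey \cite{BFK}. B\"ogli, Kennedy and Lang \cite{BKL} made a systematic study of complex $\alpha$. On the basis of their results for intervals, boxes and balls they proposed the following picture, which we state for smooth domains.

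\begin{conjecture}[{\cite[Conjecture 1.2]{BKL}}]\label{conj}
Let $\alpha\to\infty$ in $\C$.
\begin{enumerate}
\item If $\Re\alpha\to-\infty$, then infinitely many eigenvalue curves diverge, each like $-\alpha^2+o(\alpha^2)$, and the others can accumulate only at Dirichlet eigenvalues.
\item If $\Re\alpha$ is bounded below, then every eigenvalue curve converges to a Dirichlet eigenvalue.
\end{enumerate}
\end{conjecture}

The conjecture has a further part on Lipschitz domains, which fails already for real $\alpha$ by an example of Dietze and Pankrashkin \cite{DP}.

An eigenvalue curve is defined by analytic continuation, so the conjecture concerns the global structure of the \emph{spectral curve}
\[
X=X(\Omega):=\{(\alpha,\lambda)\in\C^2:\lambda\in\sigma(A_\alpha)\},
\]
a complex analytic curve in $\C^2$. We address two questions. How many different eigenvalue curves are there? And along which paths $\alpha\to\infty$ do they behave as predicted?

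We call a point of $X$ \emph{simple} if the eigenvalue has algebraic multiplicity one. A property holds for a \emph{generic} domain if, for every domain $\Omega_0$, it holds for $\Phi(\Omega_0)$ for all $\Phi$ in a residual subset of the space of smooth embeddings $\overline{\Omega_0}\to\R^d$ with the $C^\infty$ topology.

\begin{theorem}\label{thm:generic}
For a generic domain $\Omega\subset\R^d$, $d\ge2$, the following hold.
\begin{enumerate}
\item The curve $X$ is irreducible. Apart from a discrete subset, its points are simple, and each simple point can be reached by analytic continuation of $\lambda_1(\alpha)$.
\item There are points $(\alpha,\lambda)\in X$ with $\Re\alpha\to-\infty$ and $\lambda\to\mu_1$ at which $\lambda$ has algebraic multiplicity two and geometric multiplicity one.
\item There is a path with $\Re\alpha\to-\infty$ along which $\lambda_1$ can be continued analytically, remains bounded, and has every number in $[\mu_1,\mu_2]$ as a limit point.
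\end{enumerate}
\end{theorem}

An irreducible curve is contained in any analytic curve with which it shares an arc. Part (1) therefore has the following consequence.

\begin{corollary}
Let $\Omega$ be as in Theorem~\ref{thm:generic}, and let $\Omega'$ be any domain with the same principal eigenvalue $\lambda_1(\alpha)$ for all $\alpha$ in some open interval. Then $X(\Omega)\subset X(\Omega')$. If $\Omega'$ is also as in Theorem~\ref{thm:generic}, then the Robin spectra of the two domains agree as sets for every $\alpha\in\C$, and so do their Neumann, Dirichlet and Steklov spectra.
\end{corollary}

That different eigenvalues may be branches of one function was discovered by Bender and Wu \cite{BW} for the quartic oscillator, and proved in that case by Eremenko and Gabrielov \cite{EG}, by methods specific to ordinary differential equations. A relative for periodic operators is the irreducibility of the Bloch variety in two dimensions \cite{KT}. We know of no published result of this kind for \eqref{eq:robin} on a domain where variables do not separate. Part (2) answers \cite[Open Problem 4.7]{BKL}, which asks whether all eigennilpotents vanish, in the negative on generic domains. For separable geometries, such double eigenvalues are familiar in duct acoustics \cite{Tester}.

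By part (3), neither Conjecture~\ref{conj} nor the dichotomy in \cite[Theorem 1.5]{BKL} can hold along \emph{every} path. Our second theorem says that the conjecture holds along \emph{almost every} path, with no genericity assumption on $\Omega$. Let $w_t$ be planar Brownian motion started at $0$ and conditioned to stay in the right half-plane. Thus $\Re w_t$ is a three-dimensional Bessel process and $\Im w_t$ is an independent Brownian motion. We consider the random paths
\[
\text{(R)}\quad \alpha_t=w_t,\qquad\qquad \text{(L)}\quad\alpha_t=\e^{\pm3\pi\I/4}\sqrt{w_t}.
\]
Up to a change of time, (L) is Brownian motion conditioned to stay in one of the two quadrants of the left half-plane, and there $\Re\alpha_t\to-\infty$ almost surely.

\begin{theorem}\label{thm:random}
Let $\Omega\subset\R^d$, $d\ge2$, be any domain. Almost surely there are functions $\lambda^{(j)}_t$, $j\in\mathbb N$, obtained by analytic continuation along $(\alpha_t)_{t>0}$, which for every $t>0$ list the eigenvalues of $A_{\alpha_t}$ with their algebraic multiplicities, and which behave as follows as $t\to\infty$.
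\begin{enumerate}
\item In case {\rm(L)}, each $\lambda_t^{(j)}$ either converges to a Dirichlet eigenvalue or satisfies
\[
\lambda_t^{(j)}=-\alpha_t^2+O(|\alpha_t|^{1+\eps})\qquad\text{for every }\eps>0.
\]
The second alternative occurs for infinitely many $j$.
\item In case {\rm(R)}, each $\lambda_t^{(j)}$ converges to a Dirichlet eigenvalue.
\end{enumerate}
\end{theorem}

It was shown in \cite[Theorem 1.6]{BKL} that \emph{bounded} eigenvalues accumulate only at the Dirichlet spectrum when $\alpha$ avoids a sector about the negative axis. The main point of Theorem~\ref{thm:random} is that no eigenvalue is carried to infinity through the high-energy part of the spectrum, where the spacing is far too small for perturbation theory. We make no claim about straight rays; see Open Problem~\ref{op}.

The paper is arranged as follows. Section~\ref{sec:disc} explains the idea behind Theorem~\ref{thm:generic} on the disc. Sections~\ref{sec:curve} and~\ref{sec:domain} collect properties of $X$ and of its dependence on $\Omega$. In Section~\ref{sec:sheets} we attach a connected piece of $X$ to each simple Dirichlet eigenvalue, and in Section~\ref{sec:join} we join these pieces and prove Theorem~\ref{thm:generic}. Sections~\ref{sec:location} and~\ref{sec:random}, which rely only on Section~\ref{sec:curve}, contain the proof of Theorem~\ref{thm:random}.

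\section{A motivating example: the disc}\label{sec:disc}

For the unit disc, $X$ is the union of the graphs
\[
\alpha=-\sqrt\lambda\,J_l'(\sqrt\lambda)/J_l(\sqrt\lambda),\qquad l=0,1,2,\dots.
\]
It has infinitely many components, so some hypothesis on $\Omega$ is needed in Theorem~\ref{thm:generic}. Consider the real points with $\lambda$ bounded and $\alpha$ large and negative. Each Dirichlet eigenvalue $\mu$ contributes an almost horizontal line $\lambda\approx\mu-2\mu/\alpha$, and each large $l$ an almost vertical line $\alpha\approx-l+\lambda/(2l)$. These lines form a grid.

If the disc is deformed, one expects the crossings to open, so that the graph of $\lambda_n(\alpha)$ becomes a staircase. Each horizontal step should be connected, through non-real $\alpha$, to the corresponding Dirichlet eigenvalue at $\alpha=+\infty$. A staircase with steps at two different heights then connects two different eigenvalues.

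This is the mechanism of our proof. The difficulty is that the vertical lines may come in tight clusters, as they do for the ball in higher dimensions. A staircase inside such a cluster need not have any steps at all. We will find a staircase with a step at height $\mu_k$ by counting, and then deform the domain so that the same staircase acquires a step at height $\mu_1$.

\section{The spectral curve}\label{sec:curve}

We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma)$. We use the symmetric \emph{bilinear} form
\[
b_{\alpha,\lambda}[u,v]=\int_\Omega(\nabla u\cdot\nabla v-\lambda uv)+\alpha\int_\Gamma uv,\qquad u,v\in H^1(\Omega),
\]
whose kernel is $\ker(A_\alpha-\lambda)$. The \emph{slope} of an eigenfunction $\psi$ is $s=\|\psi\|_\Gamma^2/\|\psi\|^2$. An eigenfunction cannot vanish on a non-empty open subset of $\Gamma$, since its Cauchy data would vanish there. In particular $s>0$.

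If $\|\psi\|=1$, then $\lambda=\|\nabla\psi\|^2+\alpha s$, and the trace inequality gives $s\le C(\|\nabla\psi\|+1)$; see \cite[Section 6]{BKL}. Hence
\begin{equation}\label{eq:range}
\Im\lambda=s\Im\alpha,\qquad s\le C(1+|\alpha|+|\lambda|^{1/2}),\qquad\Re\lambda\ge-C(1+|\alpha|^2).
\end{equation}
In particular, the sets $X\cap\{|\alpha|\le r,\ \Re\lambda\le r\}$ are compact.

The operators $A_\alpha$ form a self-adjoint holomorphic family with compact resolvent \cite[Sections 3 and 4]{BKL}. We only use the local consequences of this \cite[Chapter VII]{Kato}:
\begin{itemize}
\item Near each of its points, $X$ is the zero set of the characteristic polynomial of a matrix depending holomorphically on $\alpha$.
\item A simple point is a regular point of $X$, and so lies on exactly one irreducible component.
\item There is a countable set $\mathcal N\subset\C$ such that, near any point with $\alpha\notin\mathcal N$, the curve $X$ is the graph of a holomorphic function and the algebraic multiplicity is constant.
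\item The branches through a point with real $\alpha$ are analytic. Their derivatives are the eigenvalues of the form $\|\cdot\|_\Gamma^2$ on the eigenspace. Thus $\lambda_n$ is increasing, and $\lambda_n'=s$ at simple points.
\end{itemize}

The next lemma is a case of a theorem of Julia, Lelong and Tsuji on entire functions of two variables; see \cite{Er}.

\begin{lemma}\label{lem:julia}
Every irreducible component $Y$ of $X$ has a point over every open interval of the real $\alpha$-axis.
\end{lemma}

\begin{proof}
Let $h(\alpha)=\max\{-\Re\lambda:(\alpha,\lambda)\in Y\}$, with $\max\emptyset=-\infty$. By the compactness just noted, $h$ is upper semicontinuous. Near a point $(\alpha_0,\lambda_0)$ where the maximum is attained, $Y$ is a finite branched cover of a disc. The mean $m(\alpha)$ of its sheets is holomorphic, and $-\Re m\le h$ with equality at $\alpha_0$. So $h$ is subharmonic. As $h\not\equiv-\infty$, the set $\{h=-\infty\}$ is polar and contains no interval.
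\end{proof}

For a simple Dirichlet eigenvalue $\mu_k$, let $u_k$ be a real normalised eigenfunction. Let $\rho_k$ be a quarter of the distance from $\mu_k$ to $\{0\}\cup\{\mu_j:j\ne k\}$.

\begin{lemma}\label{lem:green}
Let $\psi\in H^1(\Omega)$ satisfy $-\Delta\psi=\lambda\psi$ and $\|\psi\|=1$.
\begin{enumerate}
\item For $\lambda$ in a bounded set, $\min_j|\lambda-\mu_j|\le C\|\psi\|_\Gamma$.
\item If $\mu_k$ is simple and $|\lambda-\mu_k|\le\rho_k$, then $|\lambda-\mu_k|+\dist_{L^2}(\psi,\C u_k)\le K_k\|\psi\|_\Gamma$.
\end{enumerate}
The best constant $K_k$ stays bounded under $C^2$-small deformations of $\Omega$.
\end{lemma}

\begin{proof}
For $g\in H^2\cap H^1_0$, Green's formula gives $|\int_\Omega\psi\,(\Delta+\lambda)g|\le C\|\psi\|_\Gamma\|g\|_{H^2}$. For (1), solve $(\Delta+\lambda)g=\overline\psi$. For (2), replace $\overline\psi$ by its component orthogonal to $u_k$. In both cases apply the $H^2$ estimate for the Dirichlet problem, which is uniform under $C^2$-small deformations.
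\end{proof}

\section{Dependence on the domain}\label{sec:domain}

In this section all parameters and functions are real. Fix an integer $p>d/2+4$ and put $\V=H^p(\Omega;\R^d)\subset C^4(\overline\Omega;\R^d)$. For small $V\in\V$ let $\Omega_V=(\mathrm{id}+V)(\Omega)$. Its boundary is of class $C^4$, so its Robin eigenfunctions are $C^2$ up to the boundary. We denote its eigenvalues by $\lambda_n(\alpha;V)$.

Pulling the form $b_{\alpha,\lambda}$ of $\Omega_V$ back to $\Omega$ gives a symmetric Fredholm operator
\[
B(V,\alpha,\lambda):H^1(\Omega)\to H^1(\Omega)',
\]
which we also regard as a form. Its coefficients are analytic functions of $DV$. So $B$ is analytic in $V$, and its first two $V$-derivatives are bounded by $C(1+|\alpha|+|\lambda|)$. The trace inequality gives
\begin{equation}\label{eq:lower}
b_{\alpha,0}[u,u]\ge\tfrac12\|\nabla u\|^2-C(1+\alpha^2)\|u\|^2,
\end{equation}
and the min-max principle then yields
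\begin{equation}\label{eq:stable}
|\lambda_n(\alpha;V)-\lambda_n(\alpha;0)|\le C\|V\|_{\V}\,\big(1+\alpha^2+|\lambda_n(\alpha;0)|\big).
\end{equation}

Suppose that at some point $B$ has a kernel $E$ of dimension $m$. Near this point, the Schur complement of $B$ with respect to $E$ is an analytic function $S(V,\alpha,\lambda)$ with values in the symmetric forms on $E$. We have $\dim\ker B=\dim\ker S\le m$, with equality only if $S=0$. At the given point, $S=0$ and $\mathrm dS=\mathrm dB|_{E\times E}$.

\subsection{The first variation}
Let $\kappa=\operatorname{div}_\Gamma\nu$, and set
\[
q(\psi,\phi)=\nabla_\Gamma\psi\cdot\nabla_\Gamma\phi-(\lambda+\alpha^2-\alpha\kappa)\,\psi\phi\qquad\text{on }\Gamma.
\]
If $\psi,\phi\in C^2(\overline\Omega)$ satisfy the boundary condition in \eqref{eq:robin}, then Hadamard's formula (cf.\ \cite{Henry}) reads
\begin{equation}\label{eq:hadamard}
\frac{\mathrm d}{\mathrm dt}B(tV,\alpha,\lambda)[\psi,\phi]\Big|_{t=0}=\int_\Gamma (V\cdot\nu)\,q(\psi,\phi)-b_{\alpha,\lambda}[V\cdot\nabla\psi,\phi]-b_{\alpha,\lambda}[\psi,V\cdot\nabla\phi].
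\end{equation}
Indeed, for fixed extensions of $\psi$ and $\phi$, the form of $\Omega_{tV}$ has derivative
\[
\int_\Gamma(V\cdot\nu)\big(\nabla\psi\cdot\nabla\phi-\lambda\psi\phi+\alpha\partial_\nu(\psi\phi)+\alpha\kappa\psi\phi\big)=\int_\Gamma(V\cdot\nu)\,q(\psi,\phi),
\]
and the other two terms in \eqref{eq:hadamard} account for the pull-back. They vanish for eigenfunctions. The same formula holds with any $\Omega_V$ as base domain, and the normal components of the available variations are dense in the continuous functions on its boundary.

We work in the region
\begin{equation}\label{eq:region}
\lambda>0,\qquad|\alpha|>2\max_\Gamma|\kappa|.
\end{equation}

\begin{lemma}\label{lem:q}
Assume \eqref{eq:region}, and let $E=\ker(A_\alpha-\lambda)$ and $m=\dim E$.
\begin{enumerate}
\item For $\psi,\phi\in C^1(\Gamma)$ we have $\max_\Gamma|q(\psi,\phi)|\ge\frac12\alpha^2\max_\Gamma|\psi\phi|$.
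\item If $\psi,\phi\in E\setminus\{0\}$, then $q(\psi,\phi)\not\equiv0$.
\item If $m\ge3$, then the functions $q(\psi,\phi)$ with $\psi,\phi\in E$ span a space of dimension at least $m+2$.
\end{enumerate}
The same holds on the domains $\Omega_V$.
\end{lemma}

\begin{proof}
(1) At a non-zero maximum of $|\psi\phi|$ we have $\phi\nabla_\Gamma\psi=-\psi\nabla_\Gamma\phi$. At that point, therefore, $\psi\phi\,q(\psi,\phi)\le-\frac12\alpha^2(\psi\phi)^2$.

(2) The zero sets of $\psi$ and $\phi$ are nowhere dense in $\Gamma$, so $\psi\phi\not\equiv0$.

(3) This follows from (2) by a theorem of Hopf \cite{Hopf} on symmetric bilinear maps without zero divisors. We recall the argument. Suppose that $q$ takes values in $\R^{m+1}$. By (2), $q(\psi,\psi)=c^2q(\phi,\phi)$ forces $\psi=\pm c\phi$, and $q(\psi,\phi)=cq(\psi,\psi)$ with $\psi\neq0$ forces $\phi=c\psi$. So $\psi\mapsto q(\psi,\psi)/|q(\psi,\psi)|$ smoothly embeds $P=\R\mathrm P^{m-1}$ in the sphere $\mathbb S^m$, dividing it into two compact pieces $D_1,D_2$. With coefficients mod $2$, Alexander duality gives $H^{m-1}(D_i)=0$. Since $m\ge3$, the Mayer--Vietoris sequence gives $H^1(P)=H^1(D_1)\oplus H^1(D_2)$. Thus the generator $a$ of $H^1(P)$ comes from one of the $D_i$, and $a^{m-1}=0$. This is false in $\R\mathrm P^{m-1}$.
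\end{proof}

\subsection{Absence of real crossings}
Next we verify the non-crossing rule of von Neumann and Wigner in the region \eqref{eq:region}. The transversality argument is of a standard type; cf.\ \cite{Teytel}.

\begin{lemma}\label{lem:noncross}
For a generic domain, all Dirichlet eigenvalues are simple, and all real points of $X$ satisfying \eqref{eq:region} are simple.
\end{lemma}

\begin{proof}
The first assertion is due to Micheletti and Uhlenbeck \cite{Mich,Uhl}. For the second, consider a triple $(\Omega,\alpha_0,\lambda_0)$ satisfying \eqref{eq:region} with multiplicity $m\ge2$. Choose orthonormal $\phi_1,\phi_2\in E$, and put $S_{ij}=S[\phi_i,\phi_j]$ and $q_{ij}=q(\phi_i,\phi_j)$.

The functions $q_{11}-q_{22}$ and $q_{12}$ are linearly independent. This follows from Lemma~\ref{lem:q}(2), because a non-zero traceless quadratic form in two variables is a product of two real linear forms. Also $\partial_\lambda S_{ij}=-\delta_{ij}$ at the given point. So there are smooth fields $W_1,W_2$ such that
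\[
(t_1,t_2,\lambda)\mapsto(S_{11},S_{12},S_{22})(V+t_1W_1+t_2W_2,\alpha,\lambda)
\]
has invertible derivative there. For each fixed small $V$, the nearby zeros of this map form a smooth curve parametrised by $\alpha$. Its projection to the $(t_1,t_2)$-plane has measure zero. Hence the small smooth $V$ for which $S(V,\cdot,\cdot)$ has a zero in a fixed small compact neighbourhood of $(\alpha_0,\lambda_0)$ form a relatively closed set with empty interior.

All nearby triples of multiplicity $m$ are zeros of $S$. Countably many such neighbourhoods cover the triples of multiplicity $m$, for each $m\geq2$, and the lemma follows.
\end{proof}

\section{The sheets at the Dirichlet eigenvalues}\label{sec:sheets}

Let $\mu_k$ be simple and set $\delta_k=\min\{\rho_k,1\}^2/(4K_k)^2$. Both $\rho_k$ and $\delta_k$ are bounded away from zero on a neighbourhood of $\Omega$. We call a real simple point of $X$ \emph{flat at $\mu_k$} if $|\lambda-\mu_k|<\rho_k$ and its slope is less than $\delta_k$. For large positive $\alpha$ the point $(\alpha,\lambda_k(\alpha))$ is flat at $\mu_k$, because its slope is at most $\mu_k/\alpha$.

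\begin{proposition}\label{prop:sheet}
Let $z=\alpha-\lambda/\delta_k$ and
\[
G_k=\{(\alpha,\lambda)\in X:\ |\lambda-\mu_k|<\rho_k,\ \Im\alpha>0,\ \Im z>0\}.
\]
All points of $G_k$ are simple, and $z$ maps $G_k$ biholomorphically onto the upper half-plane. From any point $(\alpha,\lambda)$ that is flat at $\mu_k$, continuation to $\alpha+\I y$ with small $y>0$ leads into $G_k$. In particular, all points that are flat at $\mu_k$ lie on the same irreducible component $Y_k$ of $X$.
\end{proposition}

\begin{proof}
We drop the index $k$. By \eqref{eq:range}, $\Im z=(1-s/\delta)\Im\alpha$. This proves the statement on continuation from flat points, and so $G\ne\emptyset$. It also shows that every eigenfunction at a point of $G$ has slope $s<\delta$. By Lemma~\ref{lem:green}, every normalised eigenfunction $\psi$ at such a point satisfies
\[
|\lambda-\mu|\le\rho/4,\qquad\dist(\psi,\C u)\le1/4.
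\]
So the eigenspace is one-dimensional. Moreover, normalised eigenfunctions $\psi,\psi'$ at any two points of $G$ satisfy
\begin{equation}\label{eq:overlap}
\Big|\int_\Omega\psi\psi'\Big|\ge\frac{15}{16}-\frac1{16}=\frac78.
\end{equation}
A solution of $(A_\alpha-\lambda)\phi=\psi$ would give $\int_\Omega\psi^2=b_{\alpha,\lambda}[\phi,\psi]=0$. Hence the points of $G$ are simple, and $G$ is a (possibly disconnected) Riemann surface.

On $G$ we have $|\lambda-\mu|\le\rho/4$ and $\Im\alpha\ge\Im z$. So $z$ is a proper holomorphic map from $G$ to the upper half-plane, and it has a finite positive degree. Suppose that two points $(\alpha,\lambda)$ and $(\alpha',\lambda')$ of $G$ have the same $z$, with $\Im z>2\rho/\delta$. Both slopes are then less than $\delta/2$. Subtracting $b_{\alpha,\lambda}[\psi,\psi']=0$ from $b_{\alpha',\lambda'}[\psi,\psi']=0$ gives
\[
(\lambda-\lambda')\Big(\int_\Omega\psi\psi'-\frac1\delta\int_\Gamma\psi\psi'\Big)=0.
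\]
By \eqref{eq:overlap} the second factor has modulus at least $3/8$. So the two points coincide, and the degree is one.
\end{proof}

To find flat points at negative $\alpha$ we use the formal expansion about the Dirichlet problem; compare \cite{CCH}.

\begin{lemma}\label{lem:quasi}
Let $\mu_k$ be simple and $N\ge2$. For real $\alpha\neq0$ there are real $\Lambda(\alpha)$ and $\psi_\alpha\in C^\infty(\overline\Omega)$, both polynomial in $1/\alpha$ with constant terms $\mu_k$ and $u_k$, such that $\psi_\alpha$ satisfies the boundary condition in \eqref{eq:robin} and, as $|\alpha|\to\infty$,
\[
\|(A_\alpha-\Lambda(\alpha))\psi_\alpha\|=O(|\alpha|^{-N}),\qquad\alpha\psi_\alpha\to-\partial_\nu u_k\quad\text{uniformly on }\Gamma.
\]
\end{lemma}

\begin{proof}
Put $v_0=u_k$. For $1\le j\le N$ solve
\[
(-\Delta-\mu_k)v_j=c_1v_{j-1}+\dots+c_jv_0,\qquad v_j|_\Gamma=-\partial_\nu v_{j-1},
\]
where $c_j\in\R$ is fixed by the single solvability condition. Choose a smooth $v$ with $v|_\Gamma=0$ and $\partial_\nu v=\partial_\nu v_N$. Then take $\Lambda=\mu_k+\sum_{j=1}^N c_j\alpha^{-j}$ and $\psi_\alpha=\sum_{j=0}^N\alpha^{-j}v_j-\alpha^{-N}v$.
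\end{proof}

\section{Joining the sheets}\label{sec:join}

\subsection{Turning a quasimode into an eigenfunction}
We first deform the domain so that the quasimode at $\mu_1$ becomes exact. We use $\mu_1$ because $\partial_\nu u_1$ has no zeros, by the boundary point lemma. Function spaces in this subsection and the next are real.

\begin{lemma}\label{lem:exact}
There is a continuous family $(V_\alpha,\Lambda(\alpha),\Psi_\alpha)\in\V\times\R\times H^1(\Omega)$, defined for all sufficiently large negative $\alpha$, such that
\[
B(V_\alpha,\alpha,\Lambda(\alpha))\Psi_\alpha=0,\qquad\|V_\alpha\|_\V\le|\alpha|^{-d-4},
\]
and such that $\Lambda(\alpha)\to\mu_1$ and $\Psi_\alpha\to u_1$ in $H^1(\Omega)$ as $\alpha\to-\infty$.
\end{lemma}

\begin{proof}
Take $\Lambda$ and $\psi_\alpha$ from Lemma~\ref{lem:quasi} with $k=1$ and with $N$ to be chosen. Put $T=|\alpha|$. In this proof, exponents denoted by $C$ depend only on $d$ and $p$, and estimates hold for $T$ large depending on $N$. Write $B_0=B(0,\alpha,\Lambda)$, and let $B'(V)$ be the derivative of $B$ at this point in the direction $V$. Define
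\[
L_\alpha:\V\oplus H^1\to(H^1)',\qquad L_\alpha(V,v)=B'(V)\psi_\alpha+B_0v.
\]

\emph{Step 1.} We claim that there is $M=M(d,p)$ such that, if $N\ge M$,
\begin{equation}\label{eq:adjoint}
\|L_\alpha^*\phi\|\ge T^{-M}\|\phi\|_{H^1}\qquad\text{for all }\phi\in H^1.
\end{equation}
Let $\|\phi\|_{H^1}=1$. We may assume that $\|B_0\phi\|_{(H^1)'}\le T^{-M}$, since otherwise there is nothing to prove. Let $\phi_0$ be the spectral projection of $\phi$ for $A_\alpha$ and the interval $[\Lambda-1,\Lambda+1]$. By \eqref{eq:lower} and the spectral theorem,
\[
\|\phi-\phi_0\|_{H^1}+\|(A_\alpha-\Lambda)\phi_0\|\le T^{C-M}.
\]
For $f$ in the range of this projection, elliptic regularity for the Neumann problem gives
\[
\|f\|_{H^{j+2}}\le C_j(\|A_\alpha f\|_{H^j}+T\|f\|_{H^{j+1}}).
\]
Starting from \eqref{eq:lower}, induction yields $\|f\|_{H^j}\le C_jT^j\|f\|$ for all $j$. In particular $\|\phi_0\|\ge T^{-C}$.

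Green's representation formula for $\Delta+\Lambda$, with $\partial_\nu\phi_0=-\alpha\phi_0$, bounds $\|\phi_0\|$ by a constant times $T\max_\Gamma|\phi_0|+\|(A_\alpha-\Lambda)\phi_0\|$. So $\max_\Gamma|\phi_0|\ge T^{-C}$ if $M$ is large. Now $|\psi_\alpha|\ge c/T$ everywhere on $\Gamma$. By Lemma~\ref{lem:q}(1), the function $g=q(\psi_\alpha,\phi_0)$ therefore satisfies $\max_\Gamma|g|\ge T^{-C}$. Since $\|g\|_{C^p(\Gamma)}\le T^C$, it follows that $\|g\|_\Gamma^2\ge T^{-C}$.

Choose $V$ with $V\cdot\nu=g$ and $\|V\|_\V\le T^C$. By \eqref{eq:hadamard},
\[
B'(V)[\psi_\alpha,\phi]=B'(V)[\psi_\alpha,\phi_0]+O(T^{C-M})=\|g\|_\Gamma^2+O(T^{C-M}+T^{C-N}).
\]
For large $M$, and $N\ge M$, this is at least $\frac12\|g\|_\Gamma^2\ge T^{-M}\|V\|_\V$. This proves \eqref{eq:adjoint}.

\emph{Step 2.} Identify each Hilbert space with its dual. By \eqref{eq:adjoint}, $L_\alpha$ has the right inverse $J_\alpha=L_\alpha^*(L_\alpha L_\alpha^*)^{-1}$, which has norm at most $T^M$ and depends continuously on $\alpha$. For $x=(V,v)$ write
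\[
B(V,\alpha,\Lambda)(\psi_\alpha+v)=B_0\psi_\alpha+L_\alpha x+Q_\alpha(x).
\]
Here $\|B_0\psi_\alpha\|=O(T^{-N})$, $Q_\alpha(0)=0$ and $\|\mathrm dQ_\alpha(x)\|=O(T\|x\|)$. Take $N=2M+2d+8$. Then $x\mapsto-J_\alpha(B_0\psi_\alpha+Q_\alpha(x))$ is a contraction of the ball of radius $T^{-N/2}$. Its fixed point $(V_\alpha,v_\alpha)$ depends continuously on $\alpha$, and we set $\Psi_\alpha=\psi_\alpha+v_\alpha$.
\end{proof}

\subsection{A staircase with two steps}
An \emph{$\eps$-step of $\lambda_n$ at $\mu$} is an interval $[\alpha',\alpha'']\subset(-\infty,-1/\eps)$ on which $|\lambda_n-\mu|<\eps$ and for which $\lambda_n(\alpha'')-\lambda_n(\alpha')<\eps(\alpha''-\alpha')$.

\begin{proposition}\label{prop:steps}
Let $k\ge2$, suppose that $\mu_k(\Omega)$ is simple, and let $\eps>0$. Every neighbourhood of $\Omega$ contains a non-empty open set of domains with the following properties.
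\begin{enumerate}
\item For some $n$, the eigenvalue $\lambda_n$ has $\eps$-steps both at $\mu_1$ and at $\mu_k$.
\item There are discs $D\subset\{\Re\alpha<-1/\eps\}$ and $D'\subset\{|\lambda-\mu_1|<\eps\}$ with real centres such that, for $\alpha\in D$, exactly two eigenvalues of $A_\alpha$ lie in $D'$ and none on $\partial D'$. The square of their difference has exactly two zeros in $D$. Eigenvalues and zeros are counted with multiplicity.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small. For $p$ large enough, the given neighbourhood contains $\Omega_V$ for all smooth $V$ that are small in $\V$. Smooth fields are dense in $\V$. So it suffices to obtain (1) and (2) on an open subset of an arbitrarily small ball about $0$ in $\V$. Let $R$ be large.

\emph{Step 1: the step at $\mu_k$.} Apply Lemma~\ref{lem:quasi} at $\mu_k$ with $N=d+1$, and call the resulting approximate eigenvalue $\Lambda_k$. For each of the points $\alpha=-R-jR^{-d}$, $0\le j\le R^{d+1}$, there is an index $n$ with $|\lambda_n(\alpha;0)-\Lambda_k(\alpha)|\le CR^{-d-1}$. By \eqref{eq:lower} and Weyl's law for the Neumann Laplacian, all these indices satisfy $n\le CR^d$. So two of the points, $\alpha'<\alpha''$, share an index $n$, which we now fix.

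We have $\alpha''-\alpha'\ge R^{-d}$ and $\Lambda_k'=O(R^{-2})$. By \eqref{eq:stable}, for every $V$ with $\|V\|_\V<R^{-d-3}$ the function $\lambda_n(\cdot\,;V)$ equals $\mu_k+O(1/R)$ on $[\alpha',\alpha'']$ and has mean slope $O(1/R)$ there. Thus this interval is an $\eps$-step at $\mu_k(\Omega_V)$ for all such $V$. Moreover, for all such $V$,
\begin{equation}\label{eq:ends}
\lambda_n(-R;V)>\mu_1+\eps,\qquad\lambda_n(-R^3;V)<0.
\end{equation}
The first inequality holds by monotonicity. For the second, a bump function of radius $r$ centred on the boundary has energy at most $Cr^{d-2}-cR^3r^{d-1}$. This is negative if $r$ is a large multiple of $R^{-3}$. There are $cR^{3(d-1)}>n$ such functions with disjoint supports.

\emph{Step 2: a manifold of eigenfunctions.} Let $\M$ be the set of all $(V,\alpha,\lambda,\psi)\in\V\times\R^2\times(H^1\setminus\{0\})$ such that
\[
B(V,\alpha,\lambda)\psi=0,\qquad\|V\|_\V<R^{-d-3},\qquad\alpha<-R/2,\qquad|\lambda-\mu_1(\Omega_V)|<\eps,
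\]
and such that $\psi$, as an eigenfunction on $\Omega_V$, has slope less than $\eps$. Condition \eqref{eq:region} holds on $\M$.

At a point of $\M$, the range of $B$ is the annihilator of $E=\ker B$. By \eqref{eq:hadamard} and Lemma~\ref{lem:q}(2), no non-zero element of $E$ annihilates all $V$-derivatives of $B\psi$. So the defining equation is a submersion, and $\M$ is a Hilbert manifold.

Lemma~\ref{lem:exact}, with $-R^3\le\alpha\le-R$, provides a path in $\M$. We replace $\M$ by the connected component containing this path. By \eqref{eq:ends}, the continuous function $\lambda-\lambda_n(\alpha;V)$ takes both signs on $\M$.

\emph{Step 3: a double eigenvalue.} Let $F$ be the closure in $\M$ of $\{\lambda<\lambda_n\}$, and let $O$ be the interior of $F$. Then $\emptyset\ne O\ne\M$, so $\partial O\ne\emptyset$. A point of $\partial O$ has $\lambda=\lambda_n$ and is a limit of points with $\lambda\le\lambda_{n-1}$. Hence $\lambda=\lambda_{n-1}=\lambda_n$ on $\partial O$. Choose $x=(V,\alpha_*,\lambda_*,\psi)\in\partial O$ for which $m=\dim E$ is minimal. We claim that $m=2$.

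Suppose that $m\ge3$. By minimality, the Schur complement $S$ vanishes on $\partial O$ near $x$. By Lemma~\ref{lem:q}(3), the forms $\dot B|_{E\times E}$ arising from variations $\dot V$ fill a space of dimension at least $m+2$. A variation $\dot V$ extends to a tangent vector $(\dot V,0,0,\dot\psi)$ of $\M$ exactly when $\dot B[\psi,\cdot\,]=0$ on $E$. These are $m$ linear conditions, so $\mathrm dS$ has rank at least two on the tangent space of $\M$ at $x$.

Consequently, in a suitable coordinate ball $U$ about $x$, the set $\partial O$ lies in a linear subspace $Z$ of codimension two. The set $U\setminus Z$ is connected and dense in $U$. It meets $O$ but not $\partial O$, so it lies in $O$. Then $U\subset F$ and $x\in O$, a contradiction.

\emph{Step 4: conclusion.} On $\Omega_V$, exactly two analytic branches pass through $(\alpha_*,\lambda_*)$. Their derivatives $s_1\le s_2$ are the smallest and the largest slope on $E$, so $s_1<\eps$. The space $E$ contains a non-zero function orthogonal to the Dirichlet ground state, so Lemma~\ref{lem:green} gives $s_2\ge K_1^{-2}>\eps$. The branches therefore cross transversally.

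On one side of $\alpha_*$, the function $\lambda_n$ coincides with the branch of derivative $s_1$. This gives an $\eps$-step at $\mu_1$. The square of the difference of the two branches has a zero of order exactly two at $\alpha_*$, which gives (2) for small discs. Property (1) persists under small changes of $V$ by continuity, and (2) persists by continuity of the total projection and Rouch\'e's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\mathcal G$ be the residual set of Lemma~\ref{lem:noncross}. For $k\ge2$ and $j\ge1$, consider the following two properties of a domain in $\mathcal G$.
\begin{itemize}
\item[(a)] There is an arc of real simple points of $X$ in $\{\alpha<-j\}$, on which $\lambda$ is monotone, joining a point flat at $\mu_1$ to a point flat at $\mu_k$. At its ends, $\lambda$ is within $1/j$ of $\mu_1$ and $\mu_k$, respectively.
\item[(b)] There is a point of $X$ with $\Re\alpha<-j$ and $|\lambda-\mu_1|<1/j$ of algebraic multiplicity two and geometric multiplicity one.
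\end{itemize}
Given $\Omega\in\mathcal G$, choose $\eps$ smaller than $1/j$, $\rho_1$, $\rho_k$, $\delta_1$, $\delta_k$ and $(2\max|\kappa|)^{-1}$ throughout a neighbourhood of $\Omega$. Let $\Omega'\in\mathcal G$ lie in an open set provided by Proposition~\ref{prop:steps} inside this neighbourhood.

On and between the two steps, the graph of $\lambda_n$ for $\Omega'$ lies in the region \eqref{eq:region}, so it consists of simple points. By the mean value theorem each step contains a flat point. This gives (a).

The two zeros in Proposition~\ref{prop:steps}(2) cannot be real, since $\Omega'\in\mathcal G$. So they are complex conjugates, and each has order one. They are zeros of the discriminant of a holomorphic $2\times2$ matrix representing $A_\alpha$ on the two-dimensional spectral subspace. At a point where such a matrix is scalar, its discriminant vanishes to order at least two. Hence the matrix is a Jordan block at these zeros, which gives (b).

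Since $\mathcal G$ is dense, (a) and (b) hold on the intersection of $\mathcal G$ with an open dense set. So for a generic domain they hold for all $k$ and $j$. Fix such a domain. Part (2) of the theorem is (b).

For (1), let $Y$ be a component of $X$. By Lemma~\ref{lem:julia} it contains a point $(\alpha_0,\lambda_k(\alpha_0))$ with $\alpha_0>2\max|\kappa|$. The points $(\alpha,\lambda_k(\alpha))$ with $\alpha\ge\alpha_0$ are simple, and they are flat at $\mu_k$ for large $\alpha$. So $Y=Y_k$, and $Y_k=Y_1$ by (a). Thus $X$ is irreducible. Its non-simple points form a proper analytic subset, which is therefore discrete and has connected complement.

For (3), take the arcs in (a) with $k=2$, and let $P_j$ be the lower end of the $j$-th arc. Start at a flat point $(\alpha,\lambda_1(\alpha))$ with $\alpha>0$ and pass through $G_1$ to $P_1$. From $P_j$, run up the $j$-th arc and back. Then enter $G_1$ and go to $P_{j+1}$ along a straight segment in the coordinate $z$ of Proposition~\ref{prop:sheet}. On $G_1$ both $\lambda$ and $\alpha-z$ are bounded. So along the resulting path $\Re\alpha\to-\infty$, while $\lambda$ stays bounded and accumulates at every point of $[\mu_1,\mu_2]$.
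\end{proof}

\section{On the location of the eigenvalues}\label{sec:location}

We turn to Theorem~\ref{thm:random}. We need to know that an eigenvalue lies either near the positive axis or near the horizontal line through $-\alpha^2$. Enclosures of this kind follow from semiclassical parametrices for the Dirichlet-to-Neumann map, as in \cite{Petkov,Vodev}. A rough version is enough here, and we prove it directly.

\begin{proposition}\label{prop:location}
Let $0<\gamma<1/5$. Suppose that $(\alpha,\lambda)\in X$ with $|\alpha|$ sufficiently large, $\lambda\ne-1$ and $|\arg(\lambda+1)|\ge|\alpha|^{-\gamma}$. Then $\Re\alpha<0$ and
\begin{equation}\label{eq:surface}
|\Im(\lambda+\alpha^2)|\le C|\alpha|^{1+4\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta=\lambda+1$, $\eta=|\arg\zeta|\in(0,\pi]$ and $b=b_{0,\lambda}$. With $e(u)=|\nabla u|^2+(1+|\zeta|)|u|^2$ we have
\begin{equation}\label{eq:coercive}
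|b[u,\overline u]|\ge\sin(\eta/2)\int_\Omega e(u).
\end{equation}
Let $\Theta=(-\Delta_\Gamma-\lambda)^{1/2}$, a normal operator on $L^2(\Gamma)$. If $\xi^2$ is an eigenvalue of $-\Delta_\Gamma$, the corresponding eigenvalue $\theta=(\xi^2+1-\zeta)^{1/2}$ of $\Theta$ satisfies
\[
|\theta|\le\omega,\qquad\Re\theta\ge c\eta\omega,\qquad\text{where }\omega=(\xi^2+1+|\zeta|)^{1/2}\ge1.
\]
The second bound is clear if $\xi^2+1\ge2|\zeta|$. Otherwise it follows from $\Re\theta\ge\Re\sqrt{-\zeta}$.

For $f\in C^\infty(\Gamma)$ let $U=\e^{-t\Theta}f$ on the cylinder $\Gamma\times(0,\infty)$ with the product metric. Expanding in eigenfunctions gives
\[
\int t^je(U)\le C\eta^{-j-1}\|f\|_\Gamma^2,\qquad j=1,2.
\]
Identify a collar of $\Gamma$ in $\Omega$ with part of the cylinder, taking $t$ to be the distance to $\Gamma$. Let $\mathcal Ef=\chi(t)U$, where $\chi$ is a cut-off supported in the collar and equal to $1$ near $t=0$. For $v\in H^1(\Omega)$, the analogue of $b$ on the cylinder takes the value $\int_\Gamma(\Theta f)v$ on the pair $(U,\chi v)$. The two metrics differ by $O(t)$, and $\chi'=O(t)$. Hence
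\begin{equation}\label{eq:collar}
\Big|b[\mathcal Ef,v]-\int_\Gamma(\Theta f)v\Big|\le C\int_{\text{collar}}t\,e(U)^{1/2}e(v)^{1/2}.
\end{equation}
The right-hand side is at most $C\eta^{-3/2}\|f\|_\Gamma(\int e(v))^{1/2}$. For $v=\mathcal Eg$ it is also at most $C\eta^{-2}\|f\|_\Gamma\|g\|_\Gamma$.

Now let $\psi$ be an eigenfunction with trace $f\ne0$, and put $v=\psi-\mathcal Ef\in H^1_0(\Omega)$. Then $b[v,\overline v]=-b[\mathcal Ef,\overline v]$. So \eqref{eq:coercive} and \eqref{eq:collar} give $(\int e(v))^{1/2}\le C\eta^{-5/2}\|f\|_\Gamma$. For every $g\in C^\infty(\Gamma)$ it follows that
\[
-\alpha\int_\Gamma fg=b[\psi,\mathcal Eg]=b[\mathcal Ef,\mathcal Eg]+b[\mathcal Eg,v]=\int_\Gamma(\Theta f)g+O(\eta^{-4})\|f\|_\Gamma\|g\|_\Gamma.
\]
Since $\Theta$ is normal, one of its eigenvalues satisfies $|\alpha+\theta|\le C\eta^{-4}\le C|\alpha|^{4\gamma}$. Hence $\Re\alpha\le C|\alpha|^{4\gamma}-c|\alpha|^{1-\gamma}<0$. Finally, $\Im(\lambda+\alpha^2)=\Im(\alpha^2-\theta^2)$, which gives \eqref{eq:surface}.
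\end{proof}

\section{The eigenvalues along a random path}\label{sec:random}

By L\'evy's theorem, a holomorphic function continued along planar Brownian motion is a time-changed planar Brownian motion. We apply this to $\lambda$ and to $\lambda+\alpha^2$. Proposition~\ref{prop:location} confines one or the other to a narrow corridor, and Brownian motion does not travel far along a narrow corridor. For the standard facts used below see \cite{RY}. Planar Brownian motion $w$ is always stopped when it leaves the right half-plane, and $\alpha$ is related to $w$ by (R) or (L).

\subsection{Existence of the eigenvalue curves}
Run planar Brownian motion $w$ from a point with $\alpha\notin\mathcal N$, and continue an eigenvalue along it. Almost surely $\alpha$ never meets the countable set $\mathcal N$. Suppose that the continuation breaks down at a finite time. The spectrum is discrete, so at that time $\lambda$ either converges or tends to infinity. If it converges, it can be continued further, as $\alpha\notin\mathcal N$. It cannot tend to infinity, as planar Brownian motion is recurrent. So almost surely each of the countably many initial eigenvalues can be continued along the whole path. Distinct eigenvalues remain distinct and keep their multiplicities. This is a probabilistic form of the classical Iversen property, for which see \cite[Section 1]{EG}.

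Brownian motion with Lebesgue measure as initial distribution is invariant under time reversal. For that measure, the eigenvalues can thus be continued both forwards and backwards along almost every path in the half-plane. On any interval $[t_0,t_1]\subset(0,\infty)$, the law of the conditioned process $w_t$ is absolutely continuous with respect to it. This proves the existence of the curves $\lambda_t^{(j)}$.

\subsection{Corridors}

\begin{lemma}\label{lem:corridor}
Let $0<\eps<1/2$ and let $r$ be large. Let $\alpha$ be a time-changed planar Brownian motion, started outside $\mathcal N$ and stopped no later than its exit from $\{|\alpha|<r\}$. Continue along it an eigenvalue $\lambda$ whose initial modulus is at most $r^3/2$. With probability at least $1-C\exp(-cr^\eps)$, the following holds.
\begin{itemize}
\item[$(\mathrm C_r)$] If $f\in\{\lambda,\lambda+\alpha^2\}$, $\ell\ge1/r$, and $|\Im f|\le\ell$ throughout a time interval, then the oscillation of $f$ on that interval is at most $r^\eps\ell$.
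\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be a planar Brownian motion and $M\ge L\ge4$. Consider the event that, before $Z$ leaves $\{|Z|\le M\}$, there is a time interval on which $|\Im Z|\le1$ and $\Re Z$ oscillates by more than $L$. We claim that its probability is at most $CM^3\e^{-cL}$. Indeed, the exit time exceeds $M^2L$ with probability at most $C\e^{-cL}$. If it does not, the event requires an integer $j\le M^2L+1$ such that either $|\Im Z|\le1$ on $[j,j+L-1]$, or $\Re Z$ oscillates by more than $L$ on $[j,j+L+1]$. Each of these has probability at most $C\e^{-cL}$.

The event is unaffected by time changes. We apply the bound to $Z=f/\ell$ for the dyadic $\ell\in[1/r,2r^3]$, with $M=2r^4$ and $L=r^\eps/8$. This gives $(\mathrm C_r)$ up to the first time that $|\lambda|=r^3$, the case $\ell>r^3$ being trivial. By \eqref{eq:range}, $|\Im\lambda|\le Cr^{5/2}$ up to that time. So $\lambda$ moves by at most $Cr^{5/2+\eps}<r^3/2$, and that time is never reached.
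\end{proof}

We return to the conditioned process. Let $\tau_r$ be the first time that $|\alpha_t|=r$, and put $I_r=[\tau_{r/2},\tau_r]$. By the law of the iterated logarithm and the Dvoretzky--Erd\H os rate of escape \cite{DE}, almost surely both $\Re w_t$ and $|w_t|$ are $t^{1/2+o(1)}$ as $t\to\infty$. Consequently
\begin{equation}\label{eq:path}
|\alpha_t|=r^{1-o(1)}\ \text{ for }t\in I_r,\qquad\text{and in case (L)}\quad|\Im\alpha_t^2|=\Re w_t=|\alpha_t|^{2-o(1)}.
\end{equation}

Let $\sigma$ be a positive stopping time. Given the past up to $\sigma<\tau_r$, the process on $[\sigma,\tau_r]$ has density $\Re w_{\tau_r}/\Re w_\sigma\le r^2/\Re w_\sigma$ with respect to planar Brownian motion, on the paths that stay in the half-plane. So for an eigenvalue chosen at time $\sigma$, of modulus at most $r^3/2$,
\begin{equation}\label{eq:transfer}
\mathbb P\big((\mathrm C_r)\text{ fails on }[\sigma,\tau_r]\ \big|\ \text{past}\big)\le Cr^2\exp(-cr^\eps)/\Re w_\sigma.
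\end{equation}
Take $\sigma=1$ and apply the Borel--Cantelli lemma. Almost surely, each eigenvalue curve satisfies $(\mathrm C_r)$ on $[1,\tau_r]$ for all sufficiently large dyadic $r$.

\subsection{Asymptotic behaviour}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix a rational $\gamma\in(0,1/5)$, put $\eps=\gamma/10$, and let $\lambda=\lambda_t^{(j)}$ be one of the curves. In Steps 1--3 we consider only sufficiently late times.

\emph{Step 1.} We claim that $1+|\lambda|$ grows by at most a factor $2$ on any time interval on which
\begin{equation}\label{eq:bulk}
|\Im\lambda|\le|\alpha|^{-\gamma/5}(1+|\lambda|).
\end{equation}
Consider the part of the interval lying in $I_r$, for dyadic $r$, and let $a$ be the value of $1+|\lambda|$ at the start of this part. As long as $1+|\lambda|\le2a$, we have $|\Im\lambda|\le2ar^{-\gamma/6}$ by \eqref{eq:path}. By $(\mathrm C_r)$, $\lambda$ then moves by at most $2ar^{-\gamma/15}$. So $1+|\lambda|$ grows by at most the factor $1+2r^{-\gamma/15}$ on this part. The product of these factors over all large dyadic $r$ is less than $2$.

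\emph{Step 2: bounded curves and case {\rm(R)}.} Suppose that $\lambda$ is bounded. Then its slope $s$ tends to $0$. In case (R) this follows from $s\le\Re\lambda/\Re\alpha$. In case (L) it follows from $s=\Im\lambda/\Im\alpha$ and \eqref{eq:path}. By Lemma~\ref{lem:green}(1) and continuity, $\lambda$ converges to a Dirichlet eigenvalue.

By Proposition~\ref{prop:location}, at each time either
\begin{equation}\label{eq:bulk2}
|\Im\lambda|\le|\alpha|^{-\gamma}(1+|\lambda|),
\end{equation}
or else $\Re\alpha<0$ and \eqref{eq:surface} holds. In case (R) only \eqref{eq:bulk2} is possible, so $\lambda$ is bounded by Step 1. This proves part (2).

\emph{Step 3: the dichotomy in case {\rm(L)}.} If $|\lambda|\ge|\alpha|^{2+\gamma/2}$, then \eqref{eq:range} gives $|\Im\lambda|\le C|\alpha|^{-\gamma/4}|\lambda|$, so \eqref{eq:bulk} holds. By Step 1 and \eqref{eq:path},
\[
|\lambda_t|\le C+2\max_{t'\le t}|\alpha_{t'}|^{2+\gamma/2}\le|\alpha_t|^{2+3\gamma/4}.
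\]
Now \eqref{eq:bulk2} implies $|\Im\lambda|\le2|\alpha|^{2-\gamma/4}$, whereas \eqref{eq:surface} and \eqref{eq:path} imply $|\Im\lambda|=|\alpha|^{2-o(1)}$. The two closed conditions thus exclude each other, and one of them holds from some time on.

If it is \eqref{eq:bulk2}, then $\lambda$ is bounded and converges to a Dirichlet eigenvalue. If it is \eqref{eq:surface}, then by $(\mathrm C_r)$ the function $\lambda+\alpha^2$ moves by at most $Cr^{1+4\gamma+\eps}$ on $I_r$. Summing over dyadic $r$ gives $\lambda+\alpha^2=O(|\alpha|^{1+5\gamma})$. Since $\gamma$ may be taken arbitrarily small, the dichotomy follows.

\emph{Step 4: eigenvalues near $-\alpha^2$.} From now on $\gamma=1/20$. Fix $n$, and call $\alpha$ \emph{good} if at least $n$ eigenvalues of $A_\alpha$, counted with multiplicity, satisfy $|\lambda+\alpha^2|\le|\alpha|^{3/2}$. We show that in case (L), $\alpha_{\tau_r}$ is good with probability tending to $1$ as $r\to\infty$.

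Fix $0<\vartheta<\pi/2$. Run an auxiliary planar Brownian motion $\alpha$ until it leaves the region $\{r/4<|\alpha|<r,\ |\arg(-\alpha)|<\vartheta\}$, starting from a point of $[-r/2-1,-r/2]\setminus\mathcal N$. Continue the lowest $n$ eigenvalues along it. By \eqref{eq:real}, initially $\lambda+\alpha^2=O(r)$.

As long as $|\lambda+\alpha^2|\le r^{3/2}$, the argument of $\lambda+1$ stays away from $0$, so $|\Im(\lambda+\alpha^2)|\le Cr^{6/5}$ by \eqref{eq:surface}. By Lemma~\ref{lem:corridor}, with probability tending to $1$ all $n$ eigenvalues keep $|\lambda+\alpha^2|\le r^{5/4}$ until the exit time. So the points of the outer arc that are not good have harmonic measure tending to $0$. After scaling by $1/r$, their length tends to $0$ as well. The law of $\alpha_{\tau_r}/r$ is independent of $r$ and absolutely continuous with respect to arc length. As $\vartheta$ was arbitrary, the assertion follows.

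\emph{Step 5: infinitely many divergent curves.} Let $r_0$ be dyadic and $\sigma=\tau_{r_0}$. By Step 4, \eqref{eq:transfer} and \eqref{eq:path}, the following all hold with probability tending to $1$ as $r_0\to\infty$:
\begin{itemize}
\item $\alpha_\sigma$ is good, and we select $n$ corresponding eigenvalues at time $\sigma$;
\item their continuations satisfy $(\mathrm C_r)$ on $[\sigma,\tau_r]$ for all dyadic $r>r_0$;
\item $|\Im\alpha_t^2|\ge r^{2-\gamma/2}$ on $I_r$ for all dyadic $r>r_0$.
\end{itemize}
On this event, consider one of the selected curves. As long as $|\lambda+\alpha^2|\le r^{7/4}$ on $I_r$, we have $|\arg(\lambda+1)|\ge cr^{-\gamma/2}\ge|\alpha|^{-\gamma}$. So \eqref{eq:surface} holds, and $\lambda+\alpha^2$ moves by at most $r^{5/4}$. By induction on $r$, we get $|\lambda+\alpha^2|\le r^{3/2}$ on $I_r$ for all dyadic $r>r_0$. Hence the curve diverges.

Thus at least $n$ curves diverge with probability one. Since $n$ was arbitrary, the proof is complete.
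\end{proof}

Theorem~\ref{thm:generic}(3) and Theorem~\ref{thm:random} leave the following question undecided.

\begin{oproblem}\label{op}
On a smooth domain, can every eigenvalue be continued along almost every ray from the origin, and does Conjecture~\ref{conj} hold along almost every such ray?
\end{oproblem}

\end{document}
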